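\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{que}{Question}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Dil}{\operatorname{Dil}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Contracting maps under Ricci lower bounds]{Rigidity and non-rigidity of contracting maps under Ricci lower bounds}
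\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Wan proved that a homotopically non-trivial map into a positively curved manifold is a Riemannian submersion if the Ricci curvature of the domain dominates that of the target and the two largest singular values satisfy $\lambda_1^2+\lambda_2^2\le 2$. We show that $\lambda_1+\lambda_2\le 2$ is enough, even for Lipschitz maps from compact $\RCD(\rho,\infty)$ spaces. We also show that the theorem is false for area non-increasing maps: every closed positively curved manifold receives homotopically non-trivial maps of arbitrarily small $2$-dilation from closed manifolds with $\Ric\ge 1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:(M^n,g)\to (N^m,h)$ be a map between closed connected Riemannian manifolds, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of $df$. A classical problem asks which bounds on the $\lambda_i$ force $f$ to be homotopically trivial. Much of the work concerns the $2$-dilation $\Dil_2(f)=\sup\lambda_1\lambda_2$. Using the graphical mean curvature flow, Tsui-Wang \cite{TW} proved Gromov's conjecture that maps between unit spheres of dimension at least two with $\Dil_2(f)<1$ are homotopically trivial. Tsai-Tsui-Wang \cite{TTW} reached the same conclusion when $n\ge m\ge2$, $\min\Ric_g\ge\max\Ric_h$ and $\sec(g)+\sec(h)>0$. Lee-Tam-Wan \cite{LTW} treated the borderline case $\Dil_2(f)=1$. For surface targets, Assimos, Savas-Halilaj and Smoczyk \cite{ASS} used a bi-Ricci bound in place of the sectional curvature bound on $M$.

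In general dimension, all these results require more of the domain than a Ricci lower bound. Building on Lee-Tam \cite{LT}, Lee and Wan removed this requirement by means of the harmonic map heat flow, at the price of a stronger condition on $f$. Write $\Ric^\phi=\Ric+\nabla^2\phi$.

\begin{thm}[Lee-Wan \cite{LW}]\label{thm:LW}
Suppose that $m,n\ge2$, $\sec(h)>0$ and $\min\Ric^\phi_g\ge\max\Ric_h$ for some $\phi\in C^\infty(M)$. If $f:M\to N$ is smooth, homotopically non-trivial and satisfies $\lambda_1^2+\lambda_2^2\le2$, then $n\ge m$ and $f$ is a Riemannian submersion. If $n=m$, then $\phi$ is constant and both metrics are Einstein.
\end{thm}

Hsu-Tsui \cite{HT} extended this method to bounds on $\lambda_1^2+\dots+\lambda_k^2$ that depend on the pinching of $N$. Two problems were raised in \cite{LW}. The first is the case of area non-increasing maps, which the heat flow does not seem to reach. The second is the case of non-smooth domains: is a distance decreasing map from a non-collapsed $\RCD(m-1,m)$ space to $\Sp^m$ homotopically trivial? In this paper we weaken the contracting condition and settle both problems.

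For a real number $k\in[2,m]$, let $c_i=\min\{1,(k-i+1)_+\}$ and $S_r=\sum_ic_i\lambda_i^r$. Thus $S_r=\lambda_1^r+\dots+\lambda_k^r$ when $k$ is an integer. Define
\begin{equation}\label{eq:norm}
\cN_k=\left(\frac{S_1^2+k(k-2)S_2}{k^2(k-1)}\right)^{1/2},\qquad\text{so that}\quad \cN_2=\frac{\lambda_1+\lambda_2}{2}.
\end{equation}
The singular values and $\nabla df$ make sense on $\RCD$ spaces, see Section~\ref{sec:mono}. Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $(X,d,\mm)$ be a compact $\RCD(\rho,\infty)$ space with $\rho>0$, let $(N^m,h)$ be a closed connected manifold and let $k\in[2,m]$. Suppose that
\begin{enumerate}
\item[(a)] $\sec(h)\ge0$ and $\Ric_h\le\rho h$;
\item[(b)] $(k-1)\sec(h)\le\rho$, which follows from \textup{(a)} if $k=2$.
\end{enumerate}
Let $f:X\to N$ be a homotopically non-trivial Lipschitz map with $\cN_k\le1$ almost everywhere. Then $\lambda_1=\dots=\lambda_{\lceil k\rceil}=1$ almost everywhere. If $\sec(h)>0$, then moreover
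\begin{enumerate}
\item[(I)] $f$ is harmonic, $\nabla df=0$, $\lambda_1=\dots=\lambda_m=1$ and $\Ric_h=\rho h$;
\item[(II)] $f$ is a submetry, and $f_*\mm$ is a multiple of $\mathrm{vol}_h$.
\end{enumerate}
\end{thm}

A submetry is a map sending every closed ball onto the closed ball of the same radius about the image of the centre. Taking $k=2$ gives the following two statements.

\begin{cor}\label{cor:smooth}
Theorem~\ref{thm:LW} holds for Lipschitz maps with $\lambda_1+\lambda_2\le2$. Moreover, for every $n\ge m$ the target is Einstein, $f$ is locally the projection of a Riemannian product onto a factor, and $df(\nabla\phi)=0$.
\end{cor}

\begin{cor}\label{cor:rcd}
Let $X$ be a compact $\RCD(m-1,\infty)$ space with $m\ge2$. If $f:X\to\Sp^m$ satisfies $d(f(x),f(y))<d(x,y)$ for all $x\ne y$, then $f$ is homotopically trivial.
\end{cor}

Corollary~\ref{cor:rcd} answers \cite[Question 1.1]{LW}; long circles show that $m=1$ must be excluded. The setting of that question is also accessible to volume comparison. Here neither non-collapsing nor a dimension bound is assumed.

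\begin{rem}
We have $\cN_k^2\le S_2/k$, with equality only if $\lambda_1=\dots=\lambda_{\lceil k\rceil}$. For $N=\Sp^m$ we may take $k=m$, and $\cN_m\le1$ is strictly weaker than the condition $|df|^2\le m$ of \cite{HT}. For $N=\mathbb{CP}^l$ with $l\ge2$ we may take any $k\in[2,(l+3)/2]$. This covers $|df|^2\le(l+3)/2$, compared with $|df|^2\le(l+2)/3$ in \cite{HT}. It also covers their condition $\lambda_1^2+\lambda_2^2+\lambda_3^2\le5/2$. For other pinched targets we do not claim to include their conditions. The identity map from a slightly smaller round sphere shows that the constant in $\cN_k\le1$ is sharp.
\end{rem}

As in \cite{LW,HT}, we deform $f$ by the harmonic map heat flow. Those papers apply the tensor maximum principle to $f^*h$, which leads to conditions convex in $\lambda_i^2$. In the spirit of Hamilton's maximum principle for systems \cite{Ham}, we only use convexity in $df$, and we find that
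\[
(\p_t-\Delta)\cN_k\le\rho\,\cN_k(\cN_k^2-1).
\]
This scalar inequality can be proved in weak form using the calculus of Savar\'e \cite{Sav} and Gigli \cite{Gig}. For related work on $\RCD$ domains, see Honda-Sire \cite{HS} on harmonic maps into spheres and Han-Zhang-Zhu \cite{HZZ} on the heat flow into $\mathrm{CAT}(0)$ spaces.

The condition $\lambda_1\lambda_2\le1$ is not convex. Our second result shows that the difficulty noticed in \cite{LW} is not a defect of the method.

\begin{thm}\label{thm:area}
Let $(N,h)$ be a closed manifold with $\pi_p(N)\ne0$ for some $p\ge3$. For every $\e>0$ there are integers $j,q$, a metric $g$ on $M=\Sp^p\times(\Sp^3)^j\times\Sp^q$ and a smooth homotopically non-trivial map $f:M\to N$ such that
\[
\Ric_g\ge g\qquad\text{and}\qquad\Dil_2(f)<\e .
\]
\end{thm}

A simply connected closed manifold of positive dimension has infinitely many non-zero homotopy groups \cite{Ser}. So Theorem~\ref{thm:area} applies to every target in Theorem~\ref{thm:LW}, including $\Sp^2$. After scaling $g$, we see that for each such target Theorem~\ref{thm:LW} fails for area decreasing maps. In particular, the additional curvature assumptions in \cite{TTW,LTW,ASS} cannot simply be dropped.

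The dimension of our examples is large and grows as $\e\to0$. A fixed smooth map with $\Dil_2(f)<1$ satisfies $\lambda_1^a+\lambda_2^a\le2$ for all small $a>0$. Hence this condition implies rigidity for $a\ge1$, but not for $a$ close to $0$. We leave the following open.

\begin{que}
What is the infimum of the exponents $a>0$ for which Theorem~\ref{thm:LW} holds under the condition $\lambda_1^a+\lambda_2^a\le2$?
\end{que}

\section{Monotonicity of convex functions of the differential}\label{sec:mono}

Let $X$ be a compact $\RCD(\rho,\infty)$ space with $\rho>0$. As usual $\mm$ has full support, and we normalize $\mm(X)=1$. Let $P_t=e^{t\Delta}$. We use three standard facts.

\begin{enumerate}
\item[(F1)] A function $u\in W^{1,2}$ with $|\nabla u|\le C$ has a $C$-Lipschitz representative. Moreover, $\Lip(P_tu)\le\Lip(u)$ and $\Lip(P_tu)\le t^{-1/2}\|u\|_\infty$ \cite{AGS}. In particular, $P_tu\to\int u$ in $L^2$ as $t\to\infty$.
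\item[(F2)] Every $u\in D(\Delta)$ has a Hessian, and $\|\nabla^2u\|_{L^2}\le\|\Delta u\|_{L^2}$. If $u,v\in D(\Delta)$ are Lipschitz, then $\la\nabla u,\nabla v\ra\in W^{1,2}$, with differential $\nabla^2u(\nabla v,\cdot)+\nabla^2v(\nabla u,\cdot)$. The usual chain rules for $\nabla$, $\nabla^2$ and $\Delta$ hold for smooth functions of finitely many such functions \cite[\S\S3.3--3.4]{Gig}.
\item[(F3)] If $u\in D(\Delta)$ is Lipschitz, $\Delta u\in W^{1,2}$ and $0\le\zeta\in W^{1,2}\cap L^\infty$, then by \cite{Sav} and \cite[Theorem 3.3.8]{Gig},
\[
-\frac12\int\la\nabla\zeta,\nabla|\nabla u|^2\ra\ge\int\zeta\left(|\nabla^2u|^2+\la\nabla u,\nabla\Delta u\ra+\rho|\nabla u|^2\right).
\]
\end{enumerate}
Pointwise computations are made almost everywhere, in a finite or countable local orthonormal basis $\{e_l\}$ of the tangent module.

Embed $N$ isometrically in $\R^\ell$, with second fundamental form $\II$. Let $\Pi\in C_c^\infty(\R^\ell,\R^\ell)$ agree near $N$ with the nearest point projection. For a Lipschitz map $F:X\to N$, the identity $F=\Pi(F)$ shows that $dF$ takes values in $T_FN$. Set
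\[
G^{ab}=\la\nabla F^a,\nabla F^b\ra .
\]
We denote the eigenvalues of $G$ by $\lambda_1^2\ge\dots\ge\lambda_\ell^2$, so that $\lambda_i=0$ for $i>m$. Choose corresponding orthonormal eigenvectors $v_i$ with $v_1,\dots,v_m\in T_FN$. Let $K_{ij}$ be the sectional curvature of $v_i\wedge v_j$ for distinct $i,j\le m$, and let $K_{ij}=0$ otherwise.

If also $F\in D(\Delta)$, differentiating $F=\Pi(F)$ twice shows that the normal part of $\nabla^2F$ is $\II(dF,dF)$. Its tangential part is denoted by $\nabla dF$. The harmonic map heat flow is
\begin{equation}\label{eq:flow}
\p_tF=\Delta F-\nu,\qquad \nu=\p_a\p_b\Pi(F)\,G^{ab}=\sum_{j\le m}\lambda_j^2\,\II(v_j,v_j).
\end{equation}
By a \emph{solution} on $[0,T]$ we mean a continuous map $F:X\times[0,T]\to N$, uniformly Lipschitz in $x$, which satisfies \eqref{eq:flow} and
\begin{equation}\label{eq:reg}
F\in C([0,T];W^{1,2}),\qquad \p_tF,\ \Delta F\in L^2([s,T];W^{1,2})\quad\text{for all }s>0.
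\end{equation}
Differential inequalities are understood for almost every $t$, tested against all $0\le\zeta\in W^{1,2}\cap L^\infty$.

\begin{lma}\label{lma:evo}
Let $\psi:\R^\ell\to\R$ be smooth, convex and invariant under permutations and sign changes of the coordinates. Put $w_i=\lambda_i\p_i\psi(\lambda)$. Along a solution of \eqref{eq:flow},
\begin{equation}\label{eq:evo}
(\p_t-\Delta)\psi(\lambda)\le\sum_iw_i\Big(\sum_jK_{ij}\lambda_j^2-\rho\Big).
\end{equation}
If $\psi=\frac12|\lambda|^2$, one may subtract $|\nabla dF|^2$ from the right hand side.
\end{lma}

\begin{proof}
A smooth function invariant under a finite linear group is a smooth function of generators of the invariant polynomials \cite{Sch}. Hence $\psi(\lambda)=\Phi(G)$, where $\Phi$ is a smooth function of $\tr G,\dots,\tr G^\ell$. Its derivative $\Phi'=(\Phi_{ab})$ is diagonal in the basis $\{v_i\}$, and $2\Phi'Gv_i=w_iv_i$.

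For linear maps $A$ from a Hilbert space to $\R^\ell$, put $\Psi(A)=\Phi(AA^*)$. A convex function of the singular values with the stated symmetries is a convex function of the matrix \cite{Lew}. Any two such maps $A$ factor through a common finite dimensional subspace, so $\Psi$ is convex. Adjoining a column $s\xi$ to $A$ shows that $s\mapsto\Phi(G+s^2\xi\otimes\xi)$ is convex. Therefore $\Phi'(G)\ge0$.

We first derive a matrix form of (F3). Every positive definite matrix lies in the interior of a simplicial cone spanned by positive definite matrices. By a partition of unity, for each $\delta>0$ we can therefore write
\[
\Phi'(G)+\delta I=\sum_r\chi_r(G)\,\xi_r\otimes\xi_r
\]
on the bounded range of $G$, with finitely many fixed vectors $\xi_r$ and smooth functions $\chi_r\ge0$. Apply (F3) to $\la\xi_r,F\ra$ with test function $2\zeta\chi_r(G)$, sum over $r$ and let $\delta\to0$. This gives
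\[
-\int\la\nabla(\zeta\Phi_{ab}),\nabla G^{ab}\ra\ge2\int\zeta\Phi_{ab}\left(\la\nabla^2F^a,\nabla^2F^b\ra+\la\nabla F^a,\nabla\Delta F^b\ra+\rho G^{ab}\right).
\]
Let $A=dF$ and $B_l=\nabla^2F(e_l,\cdot)$. Then $\nabla_lG=B_lA^*+AB_l^*$, and
\[
\Psi''(B_l,B_l)=\Phi''(\nabla_lG,\nabla_lG)+2\tr(\Phi'B_lB_l^*).
\]
Since $\p_t\Phi(G)=2\Phi_{ab}\la\nabla F^a,\nabla\p_tF^b\ra$, we obtain
\begin{equation}\label{eq:evo2}
(\p_t-\Delta)\Phi(G)\le-\sum_l\Psi''(B_l,B_l)-2\Phi_{ab}\la\nabla F^a,\nabla\nu^b\ra-\rho\sum_iw_i .
\end{equation}

Split $B_l=B_l^\top+B_l^\perp$ into parts tangent and normal to $N$. The reflection of $\R^\ell$ in $T_FN$ fixes $A$ and preserves $\Psi$, so $\Psi''(B_l^\top,B_l^\perp)=0$. We have $B_l^\perp=\Omega_lA$, where $\Omega_l$ is a skew-symmetric extension of $\II(Ae_l,\cdot)$ to $\R^\ell$. Differentiating $\Psi(e^{s\Omega_l}A)=\Psi(A)$ twice gives
\[
\sum_l\Psi''(B_l^\perp,B_l^\perp)=-2\sum_l\tr(\Phi'\Omega_l^2G)=\sum_{i,j\le m}w_i\lambda_j^2|\II(v_i,v_j)|^2 .
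\]
Since $\nu$ is normal and $\Phi'A$ is tangential, the Weingarten equation gives
\[
-2\Phi_{ab}\la\nabla F^a,\nabla\nu^b\ra=\sum_{i,j\le m}w_i\lambda_j^2\la\II(v_i,v_i),\II(v_j,v_j)\ra .
\]
By the Gauss equation, \eqref{eq:evo2} is now \eqref{eq:evo} with the extra term $-\sum_l\Psi''(B_l^\top,B_l^\top)$ on the right. This term is non-positive, and it equals $-|\nabla dF|^2$ when $\psi=\frac12|\lambda|^2$.
\end{proof}

We regard $S_r$ and $\cN_k$ as functions on $\R^\ell$ by arranging the $|\lambda_i|$ in decreasing order. Both $S_1$ and $S_2^{1/2}$ are norms, being maxima of seminorms over all permutations. Hence $\cN_k$ is a norm. Define
\begin{equation}\label{eq:D}
\cD=\frac{(kS_2-S_1^2)^2}{k^2(k-1)S_1^2}=\cN_k^2-\frac1{k-1}\Big(S_2-\frac{S_2^2}{S_1^2}\Big),\qquad\cD(0)=0 .
\end{equation}
This function is continuous and non-negative. Since $\sum c_i=k$, it vanishes exactly when $\lambda_1=\dots=\lambda_{\lceil k\rceil}$.

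\begin{lma}\label{lma:alg}
Let $(K_{ij})$ be a matrix with $K_{ii}=0$, $0\le K_{ij}\le\frac{\rho}{k-1}$ and $\sum_jK_{ij}\le\rho$. If the $|\lambda_i|$ are distinct and non-zero, then
\[
\sum_i\lambda_i\p_i\cN_k\Big(\sum_jK_{ij}\lambda_j^2-\rho\Big)\le\rho\,\cN_k\left(\cN_k^2-1-\cD\right).
\]
\end{lma}

\begin{proof}
We may assume $\lambda_1>\dots>\lambda_\ell>0$. Let $\kappa=\rho/(k-1)$ and $\mu=\lambda_{\lceil k\rceil}^2$. Then $(\lambda_j^2-\mu)_+=c_j(\lambda_j^2-\mu)$ for every $j$. So for $i\le\lceil k\rceil$,
\[
\sum_jK_{ij}\lambda_j^2\le\rho\mu+\kappa\sum_{j\ne i}(\lambda_j^2-\mu)_+=\kappa(S_2-\lambda_i^2).
\]
The weights
\[
w_i=\lambda_i\p_i\cN_k=\frac{c_i\left(S_1\lambda_i+k(k-2)\lambda_i^2\right)}{k^2(k-1)\cN_k}
\]
are non-negative, vanish for $i>\lceil k\rceil$ and have sum $\cN_k$. H\"older's inequality gives $S_1S_3\ge S_2^2$ and $S_1^2S_4\ge S_2^3$. Hence
\[
\sum_iw_i\lambda_i^2=\frac{S_1S_3+k(k-2)S_4}{k^2(k-1)\cN_k}\ge\cN_k\frac{S_2^2}{S_1^2}.
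\]
Thus $\sum_{i,j}w_iK_{ij}\lambda_j^2\le\kappa\,\cN_k(S_2-S_2^2/S_1^2)$, and the lemma follows from \eqref{eq:D}.
\end{proof}

\begin{prop}\label{prop:mono}
Assume \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:main}. Let $F$ be a solution on $[0,T]$ and let $u=\cN_k(\lambda)$. For $0\le s\le t\le T$,
\begin{equation}\label{eq:duh}
u(t)\le P_{t-s}u(s)-\rho\int_s^tP_{t-r}\left[u(1-u^2+\cD)(r)\right]dr .
\end{equation}
In particular, if $u\le1$ at $t=0$, then $u\le1$ on $[0,T]$.
\end{prop}

\begin{proof}
Let $\psi_\delta$ be the convolution of $\cN_k$ with a radial mollifier of radius $\delta$. Lemma~\ref{lma:evo} applies to $\psi_\delta$. The vector $\nabla\psi_\delta(\lambda)$ is an average of the bounded vectors $\nabla\cN_k(\lambda')$ over $|\lambda'-\lambda|\le\delta$, and Lemma~\ref{lma:alg} holds at almost every $\lambda'$. Since $\lambda$ is bounded,
\[
(\p_t-\Delta)\psi_\delta(\lambda)\le-\rho u(1-u^2+\cD)+o(1),
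\]
uniformly as $\delta\to0$. Test this at time $r$ against $P_{t-r}\zeta$, where $\zeta\ge0$ is Lipschitz, integrate in $r$ and let $\delta\to0$. We obtain \eqref{eq:duh} for $s>0$. The case $s=0$ follows since $u\in C([0,T];L^2)$.

If $u(0)\le1$, then \eqref{eq:duh} and the boundedness of $u$ give
\[
\int(u(t)-1)_+\le C\int_0^t\int(u(r)-1)_+\,dr .
\]
Gronwall's inequality shows that $u\le1$.
\end{proof}

It remains to construct solutions. The scheme of Eells-Sampson \cite{ES} carries over because of (F1).

\begin{prop}\label{prop:exist}
Every Lipschitz map $f:X\to N$ is the initial value of a solution of \eqref{eq:flow}. The solution can be continued as long as its Lipschitz constant stays bounded.
\end{prop}

\begin{proof}
Consider the Banach space of $\R^\ell$-valued maps $F\in C([0,T];W^{1,2})$ for which the norm $\sup_t(\|F(t)\|_\infty+\Lip F(t))$ is finite. On bounded subsets, $F\mapsto\nu=\p_a\p_b\Pi(F)G^{ab}$ is a Lipschitz map into $L^\infty$. By (F1), the map
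\[
F\longmapsto P_tf-\int_0^tP_{t-r}\nu(r)\,dr
\]
is a contraction of the unit ball about $P_tf$, for some $T>0$ depending only on $\Pi$ and $\Lip f$. Its fixed point $F$ is jointly continuous by the Arzel\`a-Ascoli theorem.

By the spectral theorem, a solution of $\p_tF=\Delta F-\nu$ with $F(0)\in W^{1,2}$ and $\nu\in L^2_tL^2_x$ has $\p_tF,\Delta F\in L^2_tL^2_x$. Then (F2) gives $\nu\in L^2_tW^{1,2}_x$. The same estimate in the Hilbert space $W^{1,2}$, starting from a time $s$ with $F(s)\in D(\Delta)$, yields \eqref{eq:reg}. This argument also applies to a concatenation of such fixed points, which proves the continuation statement.

Finally, let $\xi=F-\Pi(F)$. Then $(\p_t-\Delta)\xi=d\Pi_F(\nu)$, and this vector is orthogonal to $\xi$ while $F$ is close to $N$. So $\int|\xi|^2$ is non-increasing while $F$ is close to $N$. By continuity, $F$ takes values in $N$ for all time.
\end{proof}

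\section{Long-time behaviour and rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the solution starting from $f$, and let $u=\cN_k(\lambda)$. By Proposition~\ref{prop:mono} we have $u\le1$. This bounds $\Lip F(t)$, so $F$ exists for all $t\ge0$.

We claim that $u(s)=1$ almost everywhere, for every $s\ge0$. Suppose instead that $a=\int u(s)<1$. By \eqref{eq:duh} we have $u(t)\le P_{t-s}u(s)$, and the right hand side tends to $a$ in $L^2$. Hence
\[
\int u(1-u^2)\ge\int u(1-u)\ge(1-a)\int u-o(1)\qquad\text{as }t\to\infty .
\]
Integrating \eqref{eq:duh} over $X$ shows that the left hand side is integrable in $t$. So $\int u(t_i)\to0$ for some $t_i\to\infty$. A subsequence of $F(t_i)$ converges uniformly. The limit has zero energy by lower semicontinuity, and is therefore constant. Then $F(t_i)$ is homotopically trivial for some $i$, and so is $f$. This contradiction proves the claim.

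Now \eqref{eq:duh} forces $\cD=0$ for almost every $t$, hence for every $t$ by continuity. Thus $\lambda_1=\dots=\lambda_{\lceil k\rceil}=1$ at all times. The case $t=0$ is the first assertion.

Assume from now on that $\sec(h)\ge\kappa_0>0$. Let $\rho_i=\Ric_h(v_i,v_i)\le\rho$. Since $\lambda_j\le\lambda_1=1$,
\begin{align*}
\sum_i\lambda_i^2\Big(\rho-\sum_jK_{ij}\lambda_j^2\Big)&=\sum_{i\le m}\lambda_i^2(\rho-\rho_i)+\sum_{i,j}K_{ij}\lambda_i^2(1-\lambda_j^2)\\
&\ge\sum_{i\le m}\lambda_i^2(\rho-\rho_i)+\kappa_0\left(m-|dF|^2\right).
\end{align*}
By the last statement of Lemma~\ref{lma:evo}, the function $y(t)=m-\int|dF|^2$ satisfies
\begin{equation}\label{eq:y}
\frac12y'\ge\kappa_0y+\int\Big(|\nabla dF|^2+\sum_{i\le m}\lambda_i^2(\rho-\rho_i)\Big).
\end{equation}
As $0\le y\le m$ on $[0,\infty)$, we must have $y\equiv0$. So $\lambda_1=\dots=\lambda_m=1$. Since $\p_tF\perp\nu$, we also have $y'=2\int|\p_tF|^2$. Hence $F(t)\equiv f$, and $f$ is harmonic. By \eqref{eq:y}, $\nabla df=0$, and $\Ric_h=\rho h$ at $f(x)$ for almost every $x$. Thus (I) will follow from (II).

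Let $w\in C^\infty(N)$. Since $f$ is harmonic and $G$ is the projection onto $T_fN$, the chain rule gives $|\nabla(w\circ f)|=|\nabla w|\circ f$ and $\Delta(w\circ f)=(\Delta_hw)\circ f$. By (F1), the first identity shows that $f$ is $1$-Lipschitz. The second shows that
\begin{equation}\label{eq:inter}
P_t(w\circ f)=(P_t^Nw)\circ f ,
\end{equation}
where $P^N_t$ is the heat semigroup of $N$. Letting $t\to\infty$, we see that $f_*\mm$ is the normalized volume measure.

Fix $x\in X$, $z\in N$ and $\delta>0$. Let $A=B_\delta(x)$ and $B=f^{-1}(B_\delta(z))$. Choose $w\not\equiv0$ supported in $B_\delta(z)$ with $0\le w\le1$. We recall the Davies-Gaffney estimate. For $c\ge0$, integration by parts shows that $e^{-2c^2t}\int e^{2c\,d(\cdot,B)}(P_t(w\circ f))^2$ is non-increasing. Optimizing in $c$ gives
\[
\int_AP_t(w\circ f)\le e^{-d(A,B)^2/4t}.
\]
On the other hand, the heat kernel of $N$ satisfies $-4t\log p_t^N\to d_h^2$ uniformly as $t\to0$ \cite{Var}. Together with \eqref{eq:inter}, this gives $d(A,B)\le d_h(f(x),z)+2\delta$. Letting $\delta\to0$, we find $x'\in f^{-1}(z)$ with $d(x,x')\le d_h(f(x),z)$. Hence $f$ is a submetry.
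\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:smooth} and \ref{cor:rcd}]
In the setting of Corollary~\ref{cor:smooth}, the space $(M,g,e^{-\phi}\mathrm{vol}_g)$ is $\RCD(\rho,\infty)$ with $\rho=\max\Ric_h$, and its Laplacian is $\Delta_g-\nabla\phi\cdot\nabla$. Apply Theorem~\ref{thm:main} with $k=2$. The Lipschitz harmonic map $f$ is smooth by elliptic regularity, and it is a Riemannian submersion by (I). Since $\nabla df=0$, the distribution $\ker df$ is parallel, which gives the local product structure. The harmonic map equation reduces to $df(\nabla\phi)=0$. In particular $\phi$ is constant if $n=m$.

Corollary~\ref{cor:rcd} follows from (II), since a submetry onto $\Sp^m$ preserves the distance between some pairs of distinct points.
\end{proof}

\section{Non-rigidity of area decreasing maps}

In this section we prove Theorem~\ref{thm:area}. By a \emph{path} on a manifold we mean a smooth family $(g_t,Z_t)$ of metrics and vector fields. We put
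\[
\cS=\tfrac12\p_tg+\Ric^Z,\qquad\Ric^Z=\Ric_g+\tfrac12\mathcal L_Zg .
\]
Up to diffeomorphisms, $\cS\ge0$ is the super Ricci flow condition of McCann-Topping \cite{MT}. We call the path \emph{admissible} if $\cS>g$. We often specify $Z$ through the operator $L=\Delta_g-Z$. Bochner's formula then reads
\begin{equation}\label{eq:boch}
\begin{split}
\Ric^Z(\nabla u,\nabla v)={}&\tfrac12\left(L\la du,dv\ra-\la du,dLv\ra-\la dv,dLu\ra\right)\\
&-\la\nabla^2u,\nabla^2v\ra .
\end{split}
\end{equation}

We first construct a super Ricci flow on $\R^2\times\Sp^3$ along which the $2$-dilation of the projection to $\R^2$ increases by a definite factor. Inserting this model at smaller and smaller scales makes the factor arbitrarily large. Finally, we turn the resulting flow into a closed manifold with positive Ricci curvature.

Let $E\cong\R^4$ be the Euclidean space of pairs $z=(\alpha,\beta)$, where $\alpha_{ij}$ and $\beta_{ijl}$ are totally symmetric trace-free tensors on $\R^2$. Let $\Sp^3$ be its unit sphere. The group $SO(2)$ acts on the two summands of $E$ with weights $2$ and $3$, and it acts diagonally on $\R^2\times\Sp^3$.

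\begin{prop}\label{prop:model}
There are $\gamma\in(0,1)$ and a path $(\hat g_t,\hat Z_t)$, $t\in[0,T]$, on $\R^2\times\Sp^3$, invariant under $SO(2)$ and under translations of $\R^2$, such that
\begin{enumerate}
\item[(i)] $\cS>0$;
\item[(ii)] $|dx^1\wedge dx^2|_{\hat g_0}=\gamma$;
\item[(iii)] $\hat g_T<|dx|^2+Cg_{\Sp^3}$ for some constant $C$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a family of metrics.} For $l=1,2$, let $Y_l$ be the skew-symmetric endomorphism of $E$ which interchanges the two summands and sends $(0,\beta)$ to $(\beta_{\cdot\cdot l},0)$. We regard it as a Killing field on $\Sp^3$. Then
\begin{equation}\label{eq:Y}
Y_l(\alpha_{ij})=\beta_{ijl},
\end{equation}
and $Y_l\,dx^l$ is $SO(2)$-invariant.

Let $Q=(Q^{ij})$ be a function on $\Sp^3$ with values in positive definite $2\times2$ matrices, and let $(Q_{ij})$ be its inverse. For $\sigma\in[0,1]$, put $D_i=\p_i+\sigma Y_i$ and
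\[
g[Q,\sigma]=Q_{ij}dx^idx^j+|dz-\sigma Y_idx^i|^2,\qquad L=Q^{ij}D_iD_j+\Delta_{\Sp^3}.
\]
The $D_i$ are orthogonal to the fibres $\{x\}\times\Sp^3$, and the fibres are totally geodesic because the $Y_i$ are Killing. Also $Lx^a=0$ and $\la dx^a,dx^b\ra=Q^{ab}$. For vertical vectors $U,U'$, Koszul's formula gives $\nabla^2x^a(U,U')=0$ and
\begin{equation}\label{eq:hess}
\begin{split}
\nabla^2x^a(D_i,D_j)&=-\sigma Q^{al}\Gamma_{ijl},\qquad\Gamma_{ijl}=\tfrac12(Y_iQ_{jl}+Y_jQ_{il}-Y_lQ_{ij}),\\
\nabla^2x^a(U,D_i)&=-\tfrac12Q^{al}\left(UQ_{il}-\sigma^2\la[Y_i,Y_l],U\ra\right).
\end{split}
\end{equation}

We claim that if $Q$ is $C^2$-close to $I$, then for unit vertical vectors $U$,
\begin{equation}\label{eq:mixed}
\Ric^Z(\nabla x^a,U)=O(\sigma^3+\sigma|dQ|^2).
\end{equation}
By translation invariance we may work at $x=0$. Let $w(x,z)=w_0(e^{-\sigma x^iY_i}z)$, where $w_0$ is a linear function on $E$ of norm one. Then $\Delta_{\Sp^3}w=-3w$, and $D_iw=0$ along $\{x=0\}$. We can choose $w_0$ so that $\nabla w=U$ at the given point. Each $D_i$ applied to a function of $(\sigma x,z)$ produces a factor $\sigma$. Hence along $\{x=0\}$,
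\begin{align*}
L\la dx^a,dw\ra&=Q^{il}D_iD_l(Q^{aj}D_jw)=O(\sigma^3),\\
\la dx^a,dLw\ra&=Q^{aj}D_j(Q^{il}D_iD_lw)=O(\sigma^3).
\end{align*}
There we also have $\nabla^2w(U',D_i)=0$, since $\nabla_{U'}D_i$ is horizontal, and $\nabla^2w(D_i,D_j)=O(\sigma^2+|dQ|)$ by Koszul's formula. So \eqref{eq:hess} gives $\la\nabla^2x^a,\nabla^2w\ra=O(\sigma^3+\sigma|dQ|^2)$. Now \eqref{eq:mixed} follows from \eqref{eq:boch}.

\emph{Step 2: the evolution of $Q$.} Let $\e>0$ be small and set $\sigma=\e^2e^{-\tau/2}$. On $\Sp^3\times[0,\infty)$ we solve
\begin{equation}\label{eq:Q}
\p_\tau Q^{ab}=LQ^{ab}-2\la\nabla^2x^a,\nabla^2x^b\ra,\qquad Q|_{\tau=0}=\exp(\e\alpha),
\end{equation}
where the right hand side is computed from $g[Q,\sigma]$. By \eqref{eq:hess}, the equation has the form $(\p_\tau-\Delta_{\Sp^3})Q=\mathcal E$. Here $\mathcal E$ is a sum of terms of the types
\[
\sigma^2\,Y_iY_jQ,\qquad dQ*dQ,\qquad\sigma^2\,dQ*dQ,\qquad\sigma^2\,dQ,\qquad\sigma^4,
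\]
with coefficients smooth in $(z,Q)$.

For $i=0,2$, let $\mathcal B_i$ be the space of symmetric matrix valued functions $v$ with finite norm $\sup_{\tau\ge0}e^\tau\|v\|_{C^{i+1/2}(\Sp^3\times[\tau,\tau+1])}$, using parabolic H\"older norms. Let $\mathcal B$ be the direct sum of $\mathcal B_2$ and the constant symmetric matrices. The first non-zero eigenvalue of $\Sp^3$ is $3>1$. Together with the Schauder estimates, this shows that
\[
\mathcal B\to\mathcal B_0\times C^{2+1/2}(\Sp^3),\qquad Q\mapsto\left((\p_\tau-\Delta_{\Sp^3})Q,\ Q|_{\tau=0}\right)
\]
is an isomorphism. The map $(Q,\e)\mapsto\mathcal E\in\mathcal B_0$ is smooth near $(I,0)$, and it vanishes there together with its first derivative. By the implicit function theorem, \eqref{eq:Q} has a unique solution near $I$, which depends smoothly on $\e$. Differentiating at $\e=0$ gives
\begin{equation}\label{eq:exp}
Q=I+\e e^{-3\tau}\alpha+O(\e^2)\qquad\text{in }\mathcal B .
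\end{equation}
The solution is smooth by parabolic regularity, and $SO(2)$-equivariant by uniqueness. Its limit $Q_\infty$ as $\tau\to\infty$ is therefore a multiple of $I$.

\emph{Step 3: the determinant increases.} Let $\omega=\log\det Q$. Since $\alpha$ is trace-free, $\omega=0$ at $\tau=0$, and $\omega=O(\e^2)$ in $C^2(\Sp^3)$ uniformly in $\tau$. Put $T_{ijl}=Y_lQ_{ij}$ and $W_{ij}=[Y_i,Y_j]$, and use $Q$ to contract the indices $i,j,l$. The chain rule gives
\[
(\p_\tau-L)\omega=Q_{ab}(\p_\tau-L)Q^{ab}+|d_{\Sp^3}Q|^2+\sigma^2|T|^2 .
\]
In the second line of \eqref{eq:hess}, the two terms are respectively symmetric and skew in $i,l$. Hence
\[
Q_{ab}\la\nabla^2x^a,\nabla^2x^b\ra=\sigma^2|\Gamma|^2+\tfrac12|d_{\Sp^3}Q|^2+\tfrac12\sigma^4|W|^2 .
\]
Combining these with \eqref{eq:Q}, we get
\begin{equation}\label{eq:det}
(\p_\tau-L)\omega=\sigma^2\left(|T|^2-2|\Gamma|^2\right)-\sigma^4|W|^2 .
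\end{equation}
By \eqref{eq:Y} and \eqref{eq:exp}, $T=-\e e^{-3\tau}\beta+O(\e^2)$. Since $\beta$ is totally symmetric, $\Gamma=\frac12T+O(\e^2)$. So the right hand side of \eqref{eq:det} is $\frac12\sigma^2\e^2e^{-6\tau}|\beta|^2+O(\sigma^2\e^3)$. Also
\[
L\omega=\Delta_{\Sp^3}\omega+\sigma^2\sum_iY_iY_i\omega+O(\sigma^2\e^3),
\]
and the first two terms have mean zero. The mean of $|\beta|^2$ over $\Sp^3$ is $\frac12$. Averaging \eqref{eq:det} and integrating in $\tau$, we conclude that
\begin{equation}\label{eq:gain}
\log\det Q_\infty=\int_0^\infty\Big(\tfrac14\e^6e^{-7\tau}+O(\e^7e^{-\tau})\Big)d\tau=\frac{\e^6}{28}+O(\e^7).
\end{equation}

\emph{Step 4: the path.} For $t=1-e^{-\tau}\in[0,1)$, define
\[
\bar g_t=Q_{ij}dx^idx^j+(1-t)\,|dz-\e^2Y_idx^i|^2 .
\]
At each fixed time, the dilation $x\mapsto e^{\tau/2}x$ identifies $\bar g_t$ with $e^{-\tau}g[Q,\sigma]$. We choose $\bar Z_t$ so that $\Delta_{\bar g_t}-\bar Z_t$ is identified with $e^\tau L$. This scaling does not change $\Ric^Z$. So the tensor $\cS$ of $(\bar g_t,\bar Z_t)$ is identified with
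\[
\tfrac12\p_\tau Q_{ij}\,dx^idx^j-\tfrac12|dz-\sigma Y_idx^i|^2+\Ric^Z(g[Q,\sigma]).
\]
Its horizontal block vanishes, by \eqref{eq:boch} and \eqref{eq:Q}. Its vertical block converges to $\frac32g_{\Sp^3}$ as $\e\to0$, uniformly in $\tau$. Its mixed block is $O(\sigma\e^2)$, by \eqref{eq:mixed}. Completing the square, we get $\cS\ge-C\sigma^2\e^4g[Q,\sigma]$, that is,
\[
\cS\ge-C\e^8\bar g_t ,
\]
with $C$ independent of $\e$ and $t$.

Let $c(t)=\exp(\e^7t)$. The path $(c\bar g_t,c^{-1}\bar Z_t)$, with the new time parameter $\int_0^t c$, has tensor $\cS+\frac12\e^7\bar g_t$. This is positive for small $\e$. Initially $|dx^1\wedge dx^2|=(\det Q)^{1/2}=1$. By \eqref{eq:gain}, as $t\to1$ we have, uniformly on $\Sp^3$,
\[
c\,\bar g_t(\p_i,\p_j)\longrightarrow\exp\left(-\e^6/56+O(\e^7)\right)\delta_{ij}.
\]
Fix $\e$ small and let $\gamma=\exp(-\e^6/100)$. Stop the path at a time when the matrix $c\,\bar g_t(\p_i,\p_j)$ is less than $\gamma I$. In the coordinates $\sqrt\gamma\,x$, properties (i) and (ii) hold, and the final metric is less than $|dx|^2$ on vectors tangent to $\R^2$. This implies (iii) by the compactness of $\Sp^3$.
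\end{proof}

Next we transplant the model to a closed manifold.

\begin{lma}\label{lma:insert}
Let $(\Sigma,g)$ be a closed manifold and $\pi:\Sigma\to\Sp^2$ a submersion. There is an admissible path on $\Sigma\times\Sp^3$ whose final metric is less than $g+\frac12g_{\Sp^3}$, and for whose initial metric the map $(y,z)\mapsto\pi(y)$ has $2$-dilation $\gamma\Dil_2(\pi)$.
\end{lma}

\begin{proof}
Let $V=\ker d\pi$ and $H=V^\perp\cong\pi^*T\Sp^2$. Let $P$ be the bundle of oriented isometries $b:\R^2\to H_y$. The bundle $P\times_{SO(2)}E$ is pulled back from a sum of two plane bundles over $\Sp^2$ with Euler numbers $4$ and $6$. This sum has $w_2=0$, so it is trivial. Hence there are isometries $\Theta(b):E\to\R^4$, smooth in $b\in P$, such that $\Theta(b\circ A)=\Theta(b)\circ A$ for $A\in SO(2)$.

Let $\delta>0$. For $(y,z)\in\Sigma\times\Sp^3$ and $b\in P_y$, define a linear isomorphism
\begin{align*}
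J:V_y\oplus H_y\oplus T_z\Sp^3&\to V_y\oplus T_{(0,\Theta(b)^{-1}z)}(\R^2\times\Sp^3),\\
(v,w,\zeta)&\mapsto\left(v,\ b^{-1}w,\ \delta\,\Theta(b)^{-1}\zeta\right).
\end{align*}
With $a(t)=\frac12e^{t-T}$, put
\[
g_t^\delta=J^*\left(a(t)g|_V+\hat g_t\right),\qquad Z_t^\delta=\delta J^{-1}(0,\hat Z_t).
\]
By $SO(2)$-invariance these do not depend on $b$, so they define a path on $\Sigma\times\Sp^3$.

Fix $b_0\in P_{y_0}$ and use it to identify $T_{y_0}\Sigma$ with $V_{y_0}\oplus\R^2$. Pull back by the map $(\xi,z)\mapsto(\exp_{y_0}(\delta\xi),\Theta(b_0)z)$. As $\delta\to0$, the path $(\delta^{-2}g_t^\delta,Z_t^\delta)$ converges smoothly on $\{|\xi|\le1\}$ to the product path $(a(t)g|_{V_{y_0}}+\hat g_t,\hat Z_t)$. The convergence is uniform in $b_0$, since $P$ is compact. The limit has $\cS>0$, by (i) and because $a'>0$. So for small $\delta$, the tensor $\cS$ of $(\delta^{-2}g_t^\delta,Z_t^\delta)$ is at least $c\,\delta^{-2}g_t^\delta$, with $c>0$ independent of $\delta$.

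The path $(g_t^\delta,\delta^{-2}Z_t^\delta)$ with time parameter $\delta^2t$ has the same tensor $\cS$. It is therefore admissible for small $\delta$. By (iii), $g_T^\delta<g+C\delta^2g_{\Sp^3}$. Finally, the $2$-dilation of a map to $\Sp^2$ is the supremum of the norm of the pulled back area form. Under $J$ this form is a multiple of $dx^1\wedge dx^2$. By (ii), its norm for $g_0^\delta$ is $\gamma$ times its norm for $g$.
\end{proof}

Admissible paths can be joined across an upward jump of the metric.

\begin{lma}\label{lma:join}
Let $(g_t,Z_t)$, $t\le t_0$, and $(g_t',Z_t')$, $t\ge t_0$, be admissible paths on a closed manifold with $g_{t_0}<g'_{t_0}$. There is an admissible path which agrees with them outside any given neighbourhood of $t_0$.
\end{lma}

\begin{proof}
Extend the first path slightly beyond $t_0$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\chi_0'>0$ on $(0,1)$. Put $\chi=\chi_0((t-t_0)/\delta)$ and consider $(1-\chi)(g,Z)+\chi(g',Z')$. Its tensor $\cS$ is $\frac12\p_t\chi\,(g'-g)+\cS_\chi$, where $\cS_\chi$ is computed with $\chi$ held constant. The first term is non-negative, and $\cS_\chi$ is bounded independently of $\delta$. There is $\theta>0$, independent of small $\delta$, such that $\cS_\chi$ exceeds the metric whenever $\chi\notin[\theta,1-\theta]$. For $\chi\in[\theta,1-\theta]$, the first term is at least $c\,\delta^{-1}g$ with $c>0$. So the path is admissible for small $\delta$.
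\end{proof}

\begin{cor}\label{cor:iterate}
Let $\Sigma_j=\Sp^2\times(\Sp^3)^j$, let $\pi:\Sigma_j\to\Sp^2$ be the projection, and let $g^{(j)}$ be the product of the unit round metrics on $(\Sp^3)^j$. There is an admissible path on $\Sigma_j$ from a metric with $\Dil_2(\pi)=2\gamma^j$ to the metric $\frac12(g_{\Sp^2}+g^{(j)})$.
\end{cor}

\begin{proof}
For $j=0$, take the constant path $\frac12g_{\Sp^2}$. Given a path on $\Sigma_j$, its product with the constant metric $\frac12g_{\Sp^3}$ is admissible. Apply Lemma~\ref{lma:insert} to the initial metric on $\Sigma_j$, and join the resulting path to this product by Lemma~\ref{lma:join}.
\end{proof}

In the last step, time becomes a very long space direction. This idea comes from Perelman \cite[\S6]{Per} and the canonical solitons of Cabezas-Rivas and Topping \cite{CT}. We use long ellipsoids to close up the ends.

\begin{proof}[Proof of Theorem~\ref{thm:area}]
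Let $B$ be the open unit ball of $\R^{p-2}$. Fix a smooth map $f_0:\R^{p-2}\times\Sp^2\to N$ which is constant outside a closed $p$-ball in $B\times\Sp^2$, and which represents a non-zero element of $\pi_p(N)$ on that ball. Let $\Lambda=\Lip f_0$, and choose $j$ with $12\Lambda^2\gamma^j<\e$.

\emph{Step 1: the ends.} Write $\Sp^p=\{(y,v)\in\R^3\times\R^{p-2}:|y|^2+|v|^2=1\}$. For $0<\eta\le1\le R$, consider
\[
e_{\eta,R}=\eta^2|dy|^2+R^2|dv|^2,\qquad\phi=\tfrac14R^2|v|^2 .
\]
This is the metric of an ellipsoid. Its second fundamental form is $A=\mu(|dy|^2+|dv|^2)$, where $\mu=(|y|^2/\eta^2+|v|^2/R^2)^{-1/2}\ge\eta$. The principal curvature $\mu/\eta^2$ has multiplicity at least two, so $\Ric\ge\mu\eta^{-2}A$ by the Gauss equation. Also $\nabla^2\phi=\frac12R^2|dv|^2-\frac12\mu|v|^2A$. Therefore
\begin{equation}\label{eq:ell}
\Ric^\phi\ge\tfrac12\mu\eta^{-2}A+\tfrac12R^2|dv|^2\ge\tfrac12e_{\eta,R}.
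\end{equation}
We identify $\{y\ne0\}$ with $B\times\Sp^2$. In terms of $s=|v|$ and $t=2\log s$,
\[
e_{\eta,R}=R^2|dv|^2+\frac{\eta^2s^2}{1-s^2}\,ds^2+\eta^2(1-e^t)g_{\Sp^2}.
\]

\emph{Step 2: a path for all $t<0$.} For $0<\eta\le1$, the metrics
\[
h_t^\eta=\eta^2\left((1-e^t)g_{\Sp^2}+g^{(j)}\right),\qquad t<0,
\]
form an admissible path on $\Sigma_j$ with $Z=0$. Indeed, $\cS=(1-\frac12\eta^2e^t)g_{\Sp^2}+2g^{(j)}$. Translate the path of Corollary~\ref{cor:iterate} to an interval $[t_0,-1]$. Its final metric is less than $h^1_{-1}$. Its initial metric is greater than $h^\eta_{t_0}$ for some small $\eta$, which we now fix. By Lemma~\ref{lma:join}, there is an admissible path $(g_t,Z_t)$, $t<0$, such that
\begin{itemize}
\item it equals $(h_t^\eta,0)$ near $t=-\infty$ and $(h_t^1,0)$ near $t=0$;
\item $\Dil_2(\pi)\le3\gamma^j$ with respect to $g_t$, for all $t$ in some open interval $\mathcal I$.
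\end{itemize}
Let $\Xi_t$ be the flow of $Z_t$, normalized to be the identity near $t=-\infty$. Then $\tilde g_t=\Xi_t^*g_t$ satisfies
\begin{equation}\label{eq:super}
\tfrac12\p_t\tilde g_t+\Ric(\tilde g_t)>\tilde g_t .
\end{equation}

\emph{Step 3: the weighted manifold.} Choose a smooth function $b(s)\ge0$ equal to $\eta^2s^2/(1-s^2)$ near $s=0$ and to $s^2/(1-s^2)$ near $s=1$. On $B\times\Sigma_j$, define
\[
g_R=R^2|dv|^2+b(s)\,ds^2+\tilde g_{t},\qquad t=2\log s .
\]
Identify $B\times\Sigma_j$ with an open subset of $M_0=\Sp^p\times(\Sp^3)^j$ by means of $(v,x)\mapsto(v,\Xi_t(x))$. Near $s=0$ and near $s=1$, the map $\Xi_t$ does not depend on $t$. In these regions $g_R$ becomes $e_{\eta,R}+\eta^2g^{(j)}$ and $e_{1,R}+g^{(j)}$ respectively. Hence $g_R$ extends smoothly to $M_0$. By \eqref{eq:ell}, $\Ric^\phi\ge\frac12g_R$ outside a region $\{s_0\le s\le s_1\}$, where $0<s_0<s_1<1$ are independent of $R$.

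In that region we use the coordinates $Rv$. Each derivative of the metric in these directions is $O(R^{-1})$, so $\Ric(g_R)=\Ric(\tilde g_t)+O(R^{-1})$. Moreover $\nabla\phi=(1+b/R^2)^{-1}\frac s2\p_s$ and $\frac s2\p_s=\p_t$. Thus
\[
\nabla^2\phi=\tfrac12\mathcal L_{\nabla\phi}g_R=\tfrac12R^2|dv|^2+\tfrac12\p_t\tilde g_t+O(R^{-1}),
\]
with errors measured in $g_R$. By \eqref{eq:super}, $\Ric^\phi\ge\frac13g_R$ on all of $M_0$ when $R$ is large.

\emph{Step 4: the map.} Choose a closed ball $\bar B_r(v_0)\subset B\setminus\{0\}$ on which $t\in\mathcal I$. On $B\times\Sigma_j$, set
\[
f(v,x)=f_0\Big(\frac{v-v_0}r,\ \pi(\Xi_t(x))\Big).
\]
This map is constant outside $B_r(v_0)\times\Sigma_j$, so it extends to $M_0$. Its restriction to $\Sp^p\times\{\mathrm{pt}\}$ represents a non-zero element of $\pi_p(N)$. Hence $f$ is homotopically non-trivial. The map $f$ does not depend on $R$, so its derivatives along $g_R$-unit vectors tangent to $B$ are $O(R^{-1})$. It follows that
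\[
\Dil_2(f)\le3\Lambda^2\gamma^j+O(R^{-1})<\e/4
\]
for large $R$. Fix such an $R$.

\emph{Step 5: removing the weight.} We use a standard warped product, see Lott \cite{Lot}. On $M=M_0\times\Sp^q$, let $g'=g_R+\delta^2e^{-2\phi/q}g_{\Sp^q}$. Its Ricci tensor has no mixed terms and equals $\Ric^\phi-\frac1qd\phi\otimes d\phi$ on $TM_0$. On unit vectors tangent to $\Sp^q$ it equals $(q-1)\delta^{-2}e^{2\phi/q}$ plus a term independent of $\delta$. Choosing first $q$ large and then $\delta$ small gives $\Ric_{g'}\ge\frac14g'$. The metric $g=\frac14g'$ and the composition of $f$ with the projection $M\to M_0$ have the required properties.
\end{proof}

\end{document}
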